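\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\EM}{\mathbb{E}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}_\eps}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Formation of stable spatially periodic waves\\ from arbitrary bounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
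\maketitle

\begin{abstract}
We show that stable periodic waves describe the global dynamics of the real Ginzburg--Landau equation, and of the Swift--Hohenberg equation near onset, on the whole line. Under an arbitrarily weak random force, which may die out faster than any power of $t$, the solution with any bounded initial datum almost surely approaches the set of spectrally stable periodic waves, uniformly on a growing region and along a set of times of density one. For ergodic Ginzburg--Landau data the limiting wavelength is deterministic. Even with no force, such data converge in probability, along times of density one, to a single steady state modulo symmetries. Behind these results is a quantitative selection principle for gradient systems in any dimension. An approximate form of it holds for general reaction diffusion systems near a supercritical Turing bifurcation.
\end{abstract}

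\section{Introduction}

This paper concerns the emergence of spatially periodic waves from general initial data on the line. The model problems are the real Ginzburg--Landau equation
\begin{equation}\label{gl}
u_t=u_{xx}+u-|u|^2u+g,\qquad u\in\CM\simeq\RM^2,
\end{equation}
which is a two-component reaction diffusion system, and the Swift--Hohenberg equation
\begin{equation}\label{sh}
u_t=-(1+\partial_x^2)^2u+\eps^2u-u^3+g,\qquad u\in\RM .
\end{equation}
Here $g$ is either zero or a very weak random force.

Near a periodic wave the dynamics are well understood. Diffusive spectral stability implies nonlinear stability, as shown for \eqref{gl} in \cite{CEE}, for \eqref{sh} by Schneider \cite{S1}, and for reaction diffusion systems by Johnson and Zumbrun \cite{JZ} and in \cite{SSSU}. The admissible perturbations now include phase offsets \cite{SSSU,JNRZ}, small bounded functions \cite{HdRS,dR}, and large nonlocalized phase modulations \cite{AdR}. In all of these results the datum is assumed to look like a stable wave everywhere.

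The reason for studying these waves, since Turing \cite{Tu}, is that they form by themselves out of states which look nothing like them; see \cite{Tr} for recent simulations. On this point much less is known. Gallay and Slijep\v{c}evi\'c \cite{GS1,GS2} proved that bounded solutions of gradient equations in low dimension spend most of their time locally near the set of \emph{all} equilibria; see also \cite{Sl} for random data. For \eqref{gl} that set contains the zero state, unstable waves, defects, and a two-parameter family of quasiperiodic states. These results do not say which of them appear, or whether the solution settles on one. Since the total energy is infinite and there is no spectral gap, the usual stable manifold and \L ojasiewicz arguments are unavailable.

We prove the following.
\begin{enumerate}
\item[(i)] For \eqref{gl}, and for \eqref{sh} with $\eps$ small and fixed, \emph{every} bounded datum leads almost surely to stable periodic waves (Theorem \ref{main}). The force may, for instance, have size $\delta(1+t)^{-100}$ with any $\delta>0$. Then, for each $\gamma<1$ and all large times outside a set of density zero, there is no defect anywhere in $|x|\le t^\gamma$.
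\item[(ii)] For gradient systems in any dimension, the fraction of space-time on which the solution is far from all spectrally stable equilibria obeys an explicit bound. The bound is uniform over bounded sets of data, and weak noise costs only logarithmic factors (Theorem \ref{general}).
\item[(iii)] For ergodic data, \eqref{gl} selects one deterministic steady state modulo symmetries, with or without the force. With the force, this state is a wave in the Eckhaus band (Theorem \ref{ergodic}).
\item[(iv)] For any reaction diffusion system near a supercritical Turing bifurcation, with no variational structure, weak noise produces a pattern in the Eckhaus band on all but a small fraction of space-time (Theorem \ref{turing}).
\end{enumerate}

For (i), (ii) and (iv) we play dissipation against instability. The energy balance forces the solution to be almost motionless on most large space-time boxes. Two motionless solutions near an unstable state separate exponentially, so only an exponentially thin set of forces can keep a solution there. The idea of coupling two trajectories and using energy decay to confine them comes from finite-dimensional optimization \cite{JNGKJ}; see also \cite{P}. Here it is localized in space, and the Dirichlet quotient of backward uniqueness theory \cite{BT} takes the place of a spectral gap. For (iii) we build infinitely many almost conserved densities from the action-angle variables of the profile equation.

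Some force is needed in (i), since the datum could be an unstable equilibrium. We do not know whether randomness of the datum alone would select a \emph{stable} state in (iii), or whether the exceptional times can be removed.

\section{Assumptions and Spectrally Stable Equilibria}

Equations \eqref{gl} and \eqref{sh} are cases of
\begin{equation}\label{grad}
u_t+B^*Bu+\nabla W(u)=g,\qquad x\in\RM^d,\quad u\in\RM^n,
\end{equation}
where $W\in C^\infty(\RM^n)$, and $B=\nabla$ or $B=1+\Delta$. Let $m\in\{1,2\}$ be the order of $B$. The force is a bounded noise, of the kind used in \cite{KNS}, which acts independently in unit space-time cells:
\begin{equation}\label{noise}
g(x,t)=\sum_{l\ge0}\sum_{j\in\ZM^d}\sum_{i\ge1}\sigma_l\,\xi_{lji}\,e_i(x-j,t-l),\qquad 0\le\sigma_l\le1 .
\end{equation}
We assume throughout:
\begin{enumerate}
\item[(H1)] The $\xi_{lji}$ are independent and uniform on $[-1,1]$. The functions $e_i\in C_c^\infty((0,1)^{d+1};\RM^n)$ span a dense subspace of $L^2((0,1)^{d+1};\RM^n)$, and $\sum_i\|e_i\|_{C^r}<\infty$ for each $r$.
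\item[(H2)] There is $M$ such that the solution is global and $|u|\le M$ for every value of $(\xi_{lji})$.
\end{enumerate}
By a \emph{vanishing noise} we mean one that also satisfies
\begin{enumerate}
\item[(N)] $c\,e^{-l^\beta}\le\sigma_l\le C(1+l)^{-1}$ for some $c,C>0$ and $0<\beta<1/10$.
\end{enumerate}

\begin{remark}\label{bounded}
For \eqref{gl} and \eqref{sh}, (H2) holds for every $u_0\in L^\infty$. For \eqref{gl} this is the maximum principle for $|u|^2$. For \eqref{sh}, with $\theta=e^{-\langle x-x_0\rangle}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, G\aa rding's inequality gives $\frac{d}{dt}\int\theta u^2\le\int\theta(C+Cu^2-2u^4)$. So $u$ is bounded in the uniformly local space $L^2_{\rm ul}$, and $\|u^3\|_{L^1_{\rm ul}}\le C\|u\|_\infty$. As $e^{-tB^2}$ maps $L^1_{\rm ul}$ to $L^\infty$ with norm $O(t^{-1/4})$ for $t\le1$, the singular Gronwall inequality on unit time intervals bounds $\|u\|_\infty$.
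\end{remark}

By parabolic smoothing, all derivatives of $u$ are bounded for $t\ge1$. The translates $u(x+\cdot,t)$ therefore lie in a compact set for the metric
\[
\dist(v,w):=\sum_{r\ge1}2^{-r}\min\big(1,\|v-w\|_{C^r(|x|\le r)}\big).
\]
For bounded $v$, put
\[
Q_v(\varphi):=\int|B\varphi|^2+\varphi\cdot W''(v)\varphi\,dx .
\]
Let $\cS$ be the set of bounded solutions of $B^*Bv+\nabla W(v)=0$ with $Q_v\ge0$ on $H^m$. These are the \emph{spectrally stable equilibria}. In the rest of this section $d=1$, and we identify $\cS$ for the two model problems.

\begin{lemma}\label{glue}
Let $v\in\cS$ and $L=B^*B+W''(v)$. If $w\in W^{m,\infty}(\RM)$, the distribution $Lw$ has finite support, and $\langle Lw,w\rangle=0$, then $Lw=0$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_0(\cdot/R)$, where $\chi_0\in C_c^\infty$ equals $1$ near $0$. The difference $|B(\chi w)|^2-Bw\cdot B(\chi^2w)$ equals $\chi'^2|w|^2$ if $m=1$, and $|2\chi'w'+\chi''w|^2-2\chi'^2w\cdot Bw$ if $m=2$. Hence $Q_v(\chi w)=O(1/R)$. For a test function $\varphi$ and large $R$, the Cauchy--Schwarz inequality gives $\langle Lw,\varphi\rangle^2\le Q_v(\chi w)Q_v(\varphi)\to0$.
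\end{proof}

We also use an elementary fact.
\begin{enumerate}
\item[($*$)] If $p\ne0$ is a polynomial of degree at most two, every bounded solution of $z''=p(z)$ has a critical point.
\end{enumerate}
Otherwise $z$ would run monotonically between two roots of $p$, and the integral of $p$ between them would vanish, which is impossible.

The next statement is essentially known \cite{BR,DGJ}. We include a short proof.

\begin{proposition}\label{classgl}
For \eqref{gl}, $\cS=\{\sqrt{1-k^2}\,e^{i(kx+\vartheta)}:\ k^2\le1/3,\ \vartheta\in\RM\}$.
\end{proposition}

\begin{proof}
The profile equation has the first integrals
\begin{equation}\label{JE}
J=\Im(\bar vv'),\qquad E=\tfrac12|v'|^2+\tfrac12|v|^2-\tfrac14|v|^4,
\end{equation}
and $s=|v|^2$ solves $s''=3s^2-4s+4E$. Let $v\in\cS$. By ($*$), $s'(x_0)=0$ for some $x_0$. Then a nontrivial real combination $w=c_1v'+c_2iv$ vanishes at $x_0$, and $Lw=0$ by symmetry. Lemma \ref{glue} applied to $w1_{x>x_0}$ gives $w\equiv0$. Thus either $v=0$, which is unstable, or $v=\sqrt{1-k^2}e^{i(kx+\vartheta)}$. In a frame rotating with such a wave, $L$ has symbol
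$\left(\begin{smallmatrix}\xi^2+2(1-k^2)&2ik\xi\\-2ik\xi&\xi^2\end{smallmatrix}\right)$.
This is nonnegative for all $\xi$ exactly when $k^2\le1/3$.
\end{proof}

\begin{proposition}\label{classsh}
There is $\eps_0>0$ such that, for \eqref{sh} with $0<\eps<\eps_0$, every element of $\cS$ is a nonconstant periodic function.
\end{proposition}

\begin{proof}
Suppose that $v=v_\eps\in\cS$ are counterexamples with $\eps\to0$. We pass to subsequences freely.

\emph{Step 1: size.} Put $y=Bv$, so that $By=\eps^2v-v^3$, and let $\theta=e^{-\langle\eps(x-x_0)\rangle}$. Testing with $\theta v$ and using $\int\theta v'^2\le C\int\theta(v^2+y^2)$ gives $\int\theta(y^2+v^4)\le C\eps^2\int\theta v^2$. By Cauchy--Schwarz, $\int\theta y^2\le C\eps^3$ and $\int\theta(v^2+v'^2)\le C\eps$. The derivative of $(v-iv')e^{-ix}$ has modulus $|y|$. On intervals of length $1/\eps$, the mean and the oscillation of this function are therefore $O(\eps)$, and so $|v-iv'|\le C\eps$. Now $By=O(\eps^3)$, and the same reasoning gives $|y-iy'|\le C\eps^2$. Write
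\[
v-iv'=\tfrac2{\sqrt3}\,\eps a,\qquad y-iy'=\tfrac2{\sqrt3}\,\eps^2b .
\]
Then $a$ and $b$ are uniformly bounded and solve
\begin{equation}\label{ab}
a'=ia-i\eps\Re b,\qquad b'=ib-i\eps\big(\Re a-\tfrac43(\Re a)^3\big).
\end{equation}
There is a first integral
\[
\mathcal H=v'y'+vy-\tfrac12y^2-\tfrac12\eps^2v^2+\tfrac14v^4=\tfrac43\eps^3h,\qquad h=\Re(a\bar b)+O(\eps).
\]

\emph{Step 2: averaging.} As functions of $X=\eps x/2$, the pairs $(a,b)e^{-ix}$ are uniformly Lipschitz. By \eqref{ab}, any local limit has the form $(A,iA_X)$ with $A_{XX}+A-|A|^2A=0$. For $\Phi\in C_c^\infty$, the quantity $\eps^{-1}Q_v(\Re(\Phi(X)e^{ix}))$ tends to the Ginzburg--Landau form $Q_A(\Phi)$. By Proposition \ref{classgl}, $A$ is a wave with $k^2\le1/3$, and then $h\to-k(1-k^2)$. This value determines $k$ in the band. The argument applies to any sequence of translates of $v$, so
\[
(|a|,b/a)\to(\sqrt{1-k^2},-k)\quad\text{uniformly on }\RM .
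\]

\emph{Step 3: the successive maxima} (compare \cite{BV}). Since $(\arg a)'=1+O(\eps)$, the orbit crosses the section $\{a>0\}$ at points $x_\iota$, $\iota\in\ZM$. On the level set of $h$, use the coordinates $(r,p)=(a,\Im b)$ on this section, and let $\nu=\pi\eps$. The return map is smooth in $(r,p,h,\eps)$ and, by averaging, equals
\[
(r,p)+\nu\big(p,F(r)\big)+O(\eps^2),\qquad F(r)=h^2r^{-3}-r+r^3 .
\]
By reversibility, its inverse is its conjugate under $p\mapsto-p$. Thus $r_{\iota\pm1}=r_\iota+\nu P(r_\iota,\pm p_\iota)$ with $P=p+O(\eps)$ smooth. It follows that
\begin{equation}\label{rec}
\frac{r_{\iota+1}-2r_\iota+r_{\iota-1}}{\nu^2}=f(r_\iota,q_\iota),\qquad q_\iota:=\frac{r_{\iota+1}-r_{\iota-1}}{2\nu},
\end{equation}
where $(r,q)$ are again coordinates, $f$ is even in $q$, and $f=F(r)+O(\eps)$ in $C^3$. In particular $f_{rr}\ge c>0$. If $r_\iota$ were constant, $v$ would be periodic and nonconstant. So $\omega:=\sup r_\iota-\inf r_\iota$ is positive, and $\omega\to0$ by Step 2.

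Put $r_*=\inf r_\iota$, $\kappa^2=\omega+|f_r(r_*,0)|$ and $r_\iota=r_*+\omega z(\kappa\nu\iota)$. Then $\inf z=0$ and $\sup z=1$. In terms of centered differences with mesh $\kappa\nu\to0$, \eqref{rec} reads
\[
D^2z=\alpha_0+\alpha_1z+\alpha_2z^2+O(\omega)(1+|Dz|^2),
\]
where $\alpha_1=f_r(r_*,0)/\kappa^2$ and $\alpha_2=\omega f_{rr}(r_*,0)/2\kappa^2$. Note that $c\le|\alpha_1|+|\alpha_2|\le C$.

Let $G$ be the supremum of the absolute one-sided difference quotients of $z$. As $z$ is bounded, $D^2z$ cannot keep one sign and stay away from zero. Hence $|\alpha_0|$ and $\sup|D^2z|$ are at most $C(1+\omega G^2)$. Landau's inequality $G^2\le C\sup|z|\sup|D^2z|$ now shows that $G$ and $\alpha_0$ stay bounded. Let the $\alpha_i$ converge. Shift the index so that $z(0)$ tends to a point of $(0,1)$ which is not a root of the limiting polynomial. In the limit we get a bounded nonconstant solution of $z''=\alpha_0+\alpha_1z+\alpha_2z^2$. Since $f_q/\kappa=O(\omega)$, the linearization of \eqref{rec} converges to
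\[
\psi''=(\alpha_1+2\alpha_2z)\psi .
\]
This equation has a solution which changes sign twice. Indeed, $z'$ is a bounded solution and has a zero by ($*$). If it has only one, an independent solution $\psi$ satisfies $(\psi/z')'={\rm const}/z'^2$, and so vanishes on each side of that zero.

\emph{Step 4: contradiction.} For small $\eps$ we obtain a solution $w$ of $Lw=0$, tangent to the level set of $\mathcal H$, such that $w(x_\iota)$ changes sign twice. Since $v'(x_\iota)=0>v''(x_\iota)$, the Wronskian $wv''-w'v'$ has two zeros $y_1<y_2$ and is not identically zero. Also $(v',v'')\ne(0,0)$ everywhere. So there are constants $c_i$ such that $\zeta_i=w-c_iv'$ vanishes at $y_i$ together with its derivative.

Let $\tilde w$ equal $c_1v'$, $w$ and $c_2v'$ on the three successive intervals cut out by $y_1,y_2$. Then $\tilde w\in W^{2,\infty}$, and $L\tilde w=\pm(\zeta_i''(y_i)\delta'_{y_i}+\zeta_i'''(y_i)\delta_{y_i})$ near $y_i$. The contribution of $y_i$ to $\langle L\tilde w,\tilde w\rangle$ is
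\[
\pm c_i(v'\zeta_i'''-v''\zeta_i'')(y_i)=\pm c_i\,d\mathcal H(\zeta_i)=0 .
\]
By Lemma \ref{glue}, $\zeta_1\equiv0$. The Wronskian then vanishes identically, a contradiction.
\end{proof}

\section{Linear Estimates}

We now study the linear equation satisfied by the difference of two solutions. Unlabeled norms are $L^2$ norms. The first lemma gives exponential growth without any spectral gap.

\begin{lemma}\label{growth}
Let $H$ be self-adjoint on $L^2$, with $\|w\|_{H^m}^2\le C_1(\langle Hw,w\rangle+C_1\|w\|^2)$. Let $w$ be a strong solution of $w_t+Hw=F$ on $[0,\tau]$, where
\[
\|F(t)\|\le C_1\tau^{-1}\Big(1+\sup_{0\le s\le t}\|w(s)\|_{H^m}\Big).
\]
Put $\Lambda=\langle Hw,w\rangle/\|w\|^2$. If $\|w(0)\|\ge1/2$, $\Lambda(0)\le-\lambda/2<0$ and $\tau\ge\tau_0(\lambda,C_1)$, then $\|w(\tau)\|\ge\frac12e^{\lambda\tau/8}$.
\end{lemma}

\begin{proof}
Take the maximal interval $[0,t_1]$ on which $\Lambda\le-\lambda/4$ and $\|w(t)\|\ge\frac12\sup_{s\le t}\|w(s)\|$. There $\|w\|_{H^m}\le C_1\|w\|$, so $\|F\|\le C\tau^{-1}\|w\|$. For large $\tau$,
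\begin{align*}
(\log\|w\|)'&=-\Lambda+\frac{\langle F,w\rangle}{\|w\|^2}\ge\frac\lambda8,\\
\Lambda'&=\frac{2\langle(H-\Lambda)w,\,F-(H-\Lambda)w\rangle}{\|w\|^2}\le\frac{\|F\|^2}{2\|w\|^2}\le\frac C{\tau^2}.
\end{align*}
Both conditions are therefore strict at $t_1$, and $t_1=\tau$.
\end{proof}

\begin{lemma}\label{thin}
Let $\Omega\subset[-1,1]^N$ be measurable and $a\in\RM^N\setminus\{0\}$. Suppose that $\xi,\xi+sa\in\Omega$ and $|s|\le s_0$ imply $|s|\le\delta$. Then $\Omega$ has uniform probability at most $\delta N(|a|_\infty+2/s_0)$.
\end{lemma}

\begin{proof}
A line $s\mapsto\xi+sa$ meets the cube in an interval of length at most $2/|a|_\infty$. So it meets $\Omega$ in a set of measure at most $\delta(1+2/(s_0|a|_\infty))$. Integrate over the faces through which these lines enter. The total flux of $a$ through those faces is $2^{N-1}\sum|a_i|$.
\end{proof}

Let $u,u'$ be solutions bounded by $M$. Their difference solves a linear equation with the symmetric potential
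\begin{equation}\label{V}
V=\int_0^1W''\big(u+r(u'-u)\big)\,dr .
\end{equation}
By G\aa rding's inequality there is $C_0=C_0(M)$ such that solutions of $w_t+B^*Bw+Vw=h$ obey
\begin{equation}\label{weight}
\tfrac d{dt}\|e^{\langle x\rangle}w\|\le C_0\|e^{\langle x\rangle}w\|+\|e^{\langle x\rangle}h\| .
\end{equation}
Fix $c_0\ge C_0+1$. Given $\tau\ge1$, call a cell $(j,l)\in\ZM^d\times\ZM$ \emph{quiet} if
\[
|u(x,t)-u(x,l)|\le1/\tau\qquad\text{for }|x-j|\le c_0\tau,\quad l\le t\le l+\tau .
\]

\begin{proposition}\label{escape}
Let $\varphi\in C_c^\infty$ with $\|\varphi\|=1$, and let $\lambda>0$. There are $C,\tau_0$ such that, for all $j$, all $l\ge2$ and all $\tau\ge\tau_0$,
\[
\PM\big\{(j,l)\text{ is quiet and }Q_{u(j+\cdot,l)}(\varphi)\le-\lambda\big\}\le C\sigma_{l-1}^{-1}e^{-\lambda\tau/9}.
\]
\end{proposition}

\begin{proof}
Translate so that $(j,l)=(0,0)$, and write $\sigma$ for the amplitude on the time interval $[-1,0]$.

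\emph{Choice of a direction.} Let $w$ solve $w_t+B^*Bw+Vw=h$ with $w(-1)=0$. If $h=\nu^{-1}1_{[-\nu,0]}(t)\varphi(x)$, then $\|w\|\le C$ on $[-1,0]$, and Duhamel's formula gives $\|w(0)-\varphi\|_{H^m}\le C\nu^{1/2}$. Moreover, $h\mapsto w(0)$ is bounded from $L^2(\RM^d\times(-1,0))$ to $H^m$. Both bounds are uniform over all potentials \eqref{V}. By (H1), we can therefore fix a finite sum
\[
h=\sum a_{j'i}\,e_i(x-j',t+1)
\]
for which $w(0)$ is as close to $\varphi$ in $H^m$ as we wish, for every such $V$.

\emph{Coupling.} Condition on all noise coefficients except the finitely many that occur in $h$. Suppose that the values $\xi$ and $\xi+sa$ of the remaining ones both belong to the event, with $0<|s|\le s_0$. Call the two solutions $u,u'$. Then $w=(u'-u)/(s\sigma)$ solves the equation above, and $V(\cdot,0)=W''(u(\cdot,0))+O(s_0)$. Let $H=B^*B+V(\cdot,0)$. For a suitable $h$, and then a small $s_0$, we have $\|w(0)\|\ge1/2$ and $\Lambda(0)\le-\lambda/2$.

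For $0\le t\le\tau$ we have $w_t+Hw=(V(0)-V(t))w$. Both solutions are quiet, so $|V(0)-V(t)|\le C/\tau$ on $|x|\le c_0\tau$. Outside this ball, \eqref{weight} gives $\|w(t)\|_{L^2(|x|>c_0\tau)}\le Ce^{-\tau}$. Lemma \ref{growth} now applies. Since $|w|\le2M/(|s|\sigma)$,
\[
\tfrac12e^{\lambda\tau/8}\le\|w(\tau)\|\le\frac{C\tau^{d/2}}{|s|\sigma}+Ce^{-\tau}.
\]
Thus $|s|\le C\sigma^{-1}e^{-\lambda\tau/9}$, and Lemma \ref{thin} completes the proof.
\end{proof}

\section{Nonlinear Convergence}

We can now state the main theorem. A set $\mathcal T\subset[0,\infty)$ has \emph{density one} if $|\mathcal T\cap[0,T]|/T\to1$.

\begin{theorem}\label{main}
Consider \eqref{gl}, or \eqref{sh} with $0<\eps<\eps_0$, with a force satisfying (H1) and (N). Let $u_0\in L^\infty(\RM)$ be arbitrary, and let $\gamma<1-5\beta$. Almost surely there is a set $\mathcal T$ of density one such that
\[
\lim_{t\to\infty,\ t\in\mathcal T}\ \sup_{|x|\le t^\gamma}\dist\big(u(x+\cdot,t),\cS\big)=0 .
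\]
For \eqref{gl}, $\cS$ consists of the waves $\sqrt{1-k^2}\,e^{i(kx+\vartheta)}$ with $k^2\le1/3$. For \eqref{sh}, it consists of spectrally stable, nonconstant periodic waves.
\end{theorem}

This follows from an estimate for the general system. Call a cell $(j,l)$ \emph{$\eta$-bad} if $\dist(u(x+\cdot,t),\cS)>\eta$ for some $x\in j+[0,1]^d$ and $t\in[l,l+1]$. For an integer $T$, let $N_\eta(R,T)$ be the number of $\eta$-bad cells with $|j|\le R$ and $T\le l<2T$. Let $\sigma_-$ and $\sigma_+$ be the least and the greatest $\sigma_l$ with $T-2\le l\le3T$.

\begin{theorem}\label{general}
Consider \eqref{grad} in any dimension, under (H1)--(H2). For each $\eta>0$ there are $C,c,\tau_0>0$, depending on $u_0$ only through $M$, with the following property. If $\tau_0\le\tau\le\sqrt T\le R$, then
\[
N_\eta(R,T)\le C\tau^{d+4}R^d(1+T\sigma_+^2)+Z,
\]
where $Z$ is a nonnegative random integer with $\EM Z\le CR^dT\sigma_-^{-1}e^{-c\tau}$.
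\end{theorem}

\begin{remark}
For a constant amplitude $\sigma>0$, take $\tau$ to be a large multiple of $\log(2/\sigma)$. The expected fraction of $\eta$-bad cells is then at most
\[
C\log^{d+4}(2/\sigma)\,(T^{-1}+\sigma^2)
\]
for all $T$ and all $R\ge\sqrt T$. The time needed to select stable states is thus polylogarithmic in the noise level, although the system is infinite.
\end{remark}

\subsection{Energy Dissipation}

The next two lemmas are deterministic. They use only that $u$ solves \eqref{grad} on $[T-2,3T]$, with uniformly bounded derivatives and with $|g|+|g_t|\le C\sigma_+$.

\begin{lemma}\label{count}
Let $2\le\tau\le\sqrt T\le R$. At most $C\tau^{d+4}R^d(1+T\sigma_+^2)$ cells with $|j|\le R$ and $T\le l<2T$ fail to be quiet.
\end{lemma}

\begin{proof}
Let $e=\frac12|Bu|^2+W(u)$ and $\theta=e^{-\langle x/R\rangle}$. The commutator term $[B^*,\theta]Bu$ is $O(\theta/R)$, so
\[
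\frac d{dt}\int\theta e\le-\int\theta|u_t|^2+C(\sigma_++R^{-1})\int\theta|u_t| .
\]
Since $e$ is bounded and $T\le R^2$,
\begin{equation}\label{diss}
\int_{T-1}^{3T}\!\!\int\theta|u_t|^2\,dx\,dt\le CR^d(1+T\sigma_+^2).
\end{equation}
The function $u_t$ solves a linear parabolic system with bounded potential and source $g_t$. Interior estimates give
\begin{equation}\label{interior}
(|u_t|^2+|\nabla u_t|^2)(x,t)\le C\int_{t-1}^t\int_{|y-x|\le1}|u_t|^2+C\sup_{[t-1,t]}\|g_t\|_\infty^2 .
\end{equation}
If $(j,l)$ is not quiet, Cauchy--Schwarz and \eqref{interior} imply
\[
\tau^{-3}\le C\int_{l-1}^{l+\tau}\!\int_{|y-j|\le c_0\tau+1}|u_t|^2+C\tau\sigma_+^2 .
\]
These cylinders lie in a region where $\theta\ge c>0$, and each point belongs to at most $C\tau^{d+1}$ of them. Sum over the cells and use \eqref{diss}.
\end{proof}

Fix a sequence $(\varphi_i)$ which is $H^m$-dense in $\{\varphi\in C_c^\infty:\|\varphi\|=1\}$.

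\begin{lemma}\label{compact}
For each $\eta>0$ there is $n_0$ with the following property. If $\tau\ge n_0$ and $\sigma_+\le1/n_0$, every quiet $\eta$-bad cell satisfies $Q_{u(j+\cdot,l)}(\varphi_i)\le-1/n_0$ for some $i\le n_0$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $n_0\to\infty$ and translate their cells to the origin. A subsequence converges in $C^\infty_{\rm loc}(\RM^d\times[0,1])$. The limit $v$ solves the unforced equation and is independent of $t$, by quietness. It also satisfies $Q_v(\varphi_i)\ge0$ for all $i$. So $v$ and its translates lie in $\cS$, which contradicts badness.
\end{proof}

\subsection{Counting the Defects}

\begin{proof}[Proof of Theorem \ref{general}]
Take $n_0$ from Lemma \ref{compact}. If $\sigma_+>1/n_0$, the first term of the bound exceeds the total number of cells once $C$ is large. Otherwise, let $Z$ count the quiet cells with $Q_{u(j+\cdot,l)}(\varphi_i)\le-1/n_0$ for some $i\le n_0$. Proposition \ref{escape}, applied to these finitely many functions, bounds $\EM Z$. Every other bad cell fails to be quiet, and is counted by Lemma \ref{count}.
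\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Hypothesis (H2) holds by Remark \ref{bounded}, and $\cS$ is described in Propositions \ref{classgl} and \ref{classsh}. We may assume $\gamma\ge1/2$. Fix $\eta$ and apply Theorem \ref{general} with $T=2^i$, $R=(2T)^\gamma+1$ and $\tau=KT^\beta$.

For large $K$, (N) makes $\EM Z$ summable in $i$. So almost surely $Z=0$ for all large $i$. Also $T\sigma_+^2\le C$. The times $t\in[T,2T]$ at which the supremum in the theorem exceeds $\eta$ then have measure at most $CT^{5\beta+\gamma}=o(T)$. Letting $\eta\to0$ along a sequence, we see that the supremum almost surely tends to zero in Ces\`aro mean. For a bounded nonnegative function, this is equivalent to convergence along a set of density one.
\end{proof}

\section{Wavenumber Selection}

In Theorem \ref{main} the nearby wave may depend on $(x,t)$ and on the noise. We next show that for statistically homogeneous data its wavelength does not.

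\begin{theorem}\label{ergodic}
Consider \eqref{gl}, either with $g=0$ or with a force satisfying (H1) and (N). Let $u_0$ be a random function, bounded by a constant and independent of $g$, whose law is invariant and ergodic under integer translations. There are a deterministic steady state $v_*$ with periodic (possibly constant) modulus and a deterministic set $\mathcal T$ of density one such that
\[
\lim_{t\to\infty,\ t\in\mathcal T}\EM\dist\big(u(\cdot,t),\mathcal O\big)=0 .
\]
Here $\mathcal O$ is the orbit of $v_*$ under translations, phase rotations and complex conjugation. Under (N), $v_*=\sqrt{1-k_*^2}\,e^{ik_*x}$ with $0\le k_*\le1/\sqrt3$.
\end{theorem}

\subsection{Almost Conserved Densities}

In this section write $\langle F\rangle(t)=\EM\int_0^1F(x,t)\,dx$, and put $\cD=|u_t|^2+|u_{xt}|^2+|g|^2$. The energy density satisfies $e_t=(u_x\cdot u_t)_x-|u_t|^2+g\cdot u_t$, and the flux drops out on averaging. Together with $\sum\sigma_l^2<\infty$ and \eqref{interior}, this gives
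\begin{equation}\label{tail}
\delta(s):=\int_s^\infty\langle\cD\rangle\,dt\to0\qquad\text{as }s\to\infty .
\end{equation}
Call a smooth function $P$ of $(u,u_x,u_{xx})$ \emph{almost conserved} if, for $t\ge1$,
\[
P_t=F_x+G\qquad\text{with}\qquad|F|^2+|G|\le C\cD ,
\]
where $F$ and $G$ are local expressions in $u$ and $g$. The energy density is an example. By \eqref{tail}, $\langle P\rangle(t)$ has a limit $P_\infty$.

Let $\psi$ be a smooth probability density supported in $[-1,1]$, and let $\psi^t=t^{-1/2}\psi(\cdot/\sqrt t)$.

\begin{lemma}\label{freeze}
If $P$ is almost conserved, then $\EM\big|\int\psi^tP(x,t)\,dx-P_\infty\big|\to0$.
\end{lemma}

\begin{proof}
For $2\le s\le t$,
\[
\EM\Big|\int\psi^t\big(P(x,t)-P(x,s)\big)dx\Big|\le C\int_s^t\big(t^{-1/2}\langle|F|\rangle+\langle|G|\rangle\big)\le C\big(\delta(s)^{1/2}+\delta(s)\big).
\]
The pair $(u_0,g)$ is ergodic, being the product of an ergodic system and a Bernoulli shift. So for fixed $s$, $\int\psi^tP(x,s)\,dx\to\langle P\rangle(s)$ in mean as $t\to\infty$. Now let $s\to\infty$.
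\end{proof}

We use the following facts from Gallay and H\u{a}r\u{a}gu\c{s} \cite[Section 2]{GH}. The invariants $(J,E)$ of the bounded steady states fill the closure of an open set $D\subset\RM^2$.
\begin{enumerate}
\item[(a)] For $(J,E)\in D$ the steady state is unique up to translation and rotation. Its modulus has a minimal period $\Theta>0$, and $v(x+\Theta)=e^{i(\Psi+\pi)}v(x)$. The map $(\Theta,\Psi)$ is a diffeomorphism of $D$ onto its image.
\item[(b)] For $(J,E)\in\partial D$ the steady states are the rotations of one wave $\sqrt{1-k^2}e^{ikx}$, $|k|\le1$, and possibly orbits homoclinic to these.
\end{enumerate}
By (a), the frequency vector $\omega=(2\pi,\Psi+\pi)/\Theta$ is a diffeomorphism of $D$ onto an open set $\Omega$.

The next construction is in the spirit of Zelenyak's Lyapunov functionals for scalar equations \cite{Z}. We give up monotonicity and ask only for a quadratic error.

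\begin{lemma}\label{dens}
For each $S\in C_c^\infty(\Omega)$ there is an almost conserved density $P_S$ which equals $S(\omega)$ on the steady states in (a) and vanishes on those in (b).
\end{lemma}

\begin{proof}
The states in (a) fill an open set of the phase space $\CM^2$ with regular Liouville tori. Normalize them by $v(0)=\max|v|$. To the point $e^{i\vartheta}(v(y),v'(y))$ assign the angles $\phi=\omega y+(0,\vartheta)$, which are well defined modulo $2\pi$. Then $(\omega,\phi)\in\Omega\times\mathbb T^2$ are smooth coordinates, and the profile equation becomes $\omega'=0$, $\phi'=\omega$.

Evaluate these coordinates at $(u,u_x)$ and set
\[
P_S=S(\omega)+\nabla S(\omega)\cdot(\phi_x-\omega),
\]
extended by zero. On the support, $\omega_x$ and $\phi_x-\omega$ are $O(|u_t-g|)$ by \eqref{gl}, while $\omega_t$ and $\phi_t$ are $O(|u_t|+|u_{xt}|)$. When we differentiate in $t$, the terms $\pm\nabla S\cdot\omega_t$ cancel, leaving
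\[
\partial_tP_S=(\nabla S\cdot\phi_t)_x-(\nabla S)_x\cdot\phi_t+(\nabla S)_t\cdot(\phi_x-\omega).
\]
This has the required form.
\end{proof}

\subsection{Identification of the Limit}

\begin{proof}[Proof of Theorem \ref{ergodic}]
Choose countably many $S\in C_c^\infty(\Omega)$ which separate points and have no common zero. Let $\mathcal P$ consist of $e$ and the corresponding $P_S$. The spatial means of the densities in $\mathcal P$ determine a steady state with periodic modulus up to symmetries. Indeed, if some $P_S$ has nonzero mean, we are in case (a) and $\omega$ is determined. Otherwise the state is a wave, and its energy density $k^2/2-k^4/4$, computed with $W=\frac14(1-|u|^2)^2$, determines $k^2\in[0,1]$.

By \eqref{tail}, $t\langle\cD\rangle(t)\to0$ in Ces\`aro mean. Under (N) the same holds for
\[
\EM\sup_{|x|\le\sqrt t}\dist(u(x+\cdot,t),\cS),
\]
by Theorem \ref{main} and bounded convergence. Let $\mathcal T$ be a set of density one along which these quantities tend to zero. Any sequence $t\to\infty$ in $\mathcal T$ has a subsequence along which, almost surely,
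\begin{equation}\label{as}
\sqrt t\int_{|x|\le\sqrt t}\cD\,dx\to0,\qquad\int\psi^tP\,dx\to P_\infty\quad\text{for all }P\in\mathcal P,
\end{equation}
and, under (N), the supremum above tends to zero.

Fix such a realization. Let $\mu$ be any weak limit point of the probability measures $\int\psi^t(x)\,\delta_{u(x+\cdot,t)}\,dx$. It is translation invariant, and by \eqref{as} it is carried by steady states. The quantities \eqref{JE}, evaluated on $u$, satisfy $|J_x|+|E_x|\le C|u_t-g|$. By \eqref{as} and Cauchy--Schwarz, their oscillation over $|x|\le\sqrt t$ tends to zero. So $\mu$ is carried by a single level set of $(J,E)$. By Poincar\'e recurrence it gives no mass to homoclinic orbits. Thus $\mu$ is carried by the translates and rotations of one steady state with periodic modulus, whose means are the numbers $P_\infty$.

These numbers are deterministic and do not depend on the sequence. They therefore single out one orbit $\mathcal O$, which lies in $\cS$ under (N). It follows that $\EM\int\psi^t\dist(u(x+\cdot,t),\mathcal O)\,dx\to0$ along $\mathcal T$. By stationarity, $\EM\int_0^1\dist(u(x+\cdot,t),\mathcal O)\,dx\to0$. Since $\mathcal O$ is translation invariant and translations by $|x|\le1$ are uniformly equicontinuous, the same holds at $x=0$.
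\end{proof}

\section{General Systems near a Turing Bifurcation}

Finally we drop the gradient structure. Consider
\begin{equation}\label{rd}
U_t=\mathsf DU_{xx}+f(U,\eps^2)+g,\qquad x\in\RM,\quad U\in\RM^n,
\end{equation}
with $\mathsf D$ diagonal and positive and $f$ smooth. In terms of symmetric multilinear maps,
\[
f(U,\eps^2)=f_0U+\eps^2f_1U+f_2(U,U)+f_3(U,U,U)+O(|U|^4+\eps^2|U|^2+\eps^4|U|).
\]
Let $\cL=\mathsf D\partial_x^2+f_0$, with symbol $\hat\cL(\xi)$. We assume a nondegenerate supercritical Turing bifurcation, normalized as follows.
\begin{enumerate}
\item[(T1)] For $\xi\ge0$ the spectrum of $\hat\cL(\xi)$ lies in the open left half-plane, except for a simple zero eigenvalue at $\xi=1$. This eigenvalue continues as $\mu(\xi)=-(\xi-1)^2+O(|\xi-1|^3)$.
\item[(T2)] Let $r,\ell$ be real right and left null vectors of $\hat\cL(1)$ with $\ell\cdot r=1$, and put $r_j=-\hat\cL(j)^{-1}f_2(r,r)$ for $j=0,2$. Then
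\[
\ell\cdot f_1r=1,\qquad\ell\cdot\big(3f_3(r,r,r)+2f_2(r,2r_0+r_2)\big)=-1 .
\]
\end{enumerate}
Only the signs of these coefficients are restrictions. Their sizes can be arranged by rescaling $x$, $t$, $\eps$ and $r$.

Put $X=\eps x$ and $T=\eps^2t$. Call $(X_0,T)$ \emph{$\eta$-patterned} if, for some $k^2\le1/3$ and some $\vartheta$,
\[
\big|U(x,T/\eps^2)-2\eps\sqrt{1-k^2}\cos\big((1+\eps k)x+\vartheta\big)\,r\big|\le\eta\eps\qquad\text{for }|\eps x-X_0|\le1/\eta .
\]

\begin{theorem}\label{turing}
Assume (H1) and (T1)--(T2), and let $K,\eta>0$ and $p\ge4$. There are $C,\eps_1>0$ such that the following holds for $0<\eps<\eps_1$. Let $\sigma_l\equiv\sigma\in[\eps^p,\eps^4]$, and let
\[
\|U_0-2\eps\Re(A_0(\eps x)e^{ix})\,r\|_\infty\le K\eps^2\qquad\text{for some }A_0\text{ with }\|A_0\|_{C^1}\le K .
\]
Then $U$ is global. For every integer $T_0\ge1$ and every $R\ge\sqrt{T_0}$, the expected fraction of points of $[-R,R]\times[T_0,2T_0]$ which are not $\eta$-patterned is at most
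\[
C\big(|\log\eps|^5/T_0+\eps\big).
\]
\end{theorem}

The amplitude $A_0$ need not be near any wave. The choice $U_0=0$ is Turing's original setting.

\begin{proof}
\emph{Step 1: amplitude equation.} We use Schneider's mode filters \cite{S2}. Continue $r,\ell$ to eigenvectors $r(\xi),\ell(\xi)$ near $\xi=1$, with $\ell\cdot r=1$. Let $\chi$ be a cutoff equal to $1$ near $\xi=1$, with small support. Let $E_+$ be the multiplier with symbol $\chi(\xi)\ell(\xi)^T$, and let $E_s=I-2\Re\,r(-i\partial_x)E_+$. By (T1), $e^{t\cL}$ acts on the range of $E_s$ by a kernel all of whose absolute moments are $O(e^{-ct})$. Define
\[
A=\eps^{-1}e^{-ix}E_+U,\qquad U_1=2\Re\,r(-i\partial_x)(Ae^{ix}),\qquad U_2=2|A|^2r_0+2\Re(A^2e^{2ix})r_2,
\]
and $Y=E_s(\eps^{-2}U-U_2)$. Then $U=\eps U_1+\eps^2(E_sU_2+Y)$.

On the support of $\chi$, write $\mu(\xi)=-(\xi-1)^2q(\xi-1)$. Extend $q$ so that $q\ge c>0$ and $q-1\in C_c^\infty$. Then $\cM:=\partial_Xq(-i\eps\partial_X)\partial_X$ is self-adjoint. We claim that
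\begin{equation}\label{amp}
A_T=\cM A+A-|A|^2A+F+\eps^{-3}e^{-ix}E_+g,\qquad Y_t=\cL Y+E_sG,
\end{equation}
where, as long as $\|A\|_{C^1}+\|Y\|_\infty$ stays bounded,
\begin{equation}\label{FG}
\|F\|\le C(\eps\|A\|_1+\|Y\|),\qquad\|G\|\le C(\eps\|A\|_1+\eps\|Y\|+\eps^{-2}\|g\|).
\end{equation}
Here norms are taken in the variable $X$, and $\|A\|_1=\|A\|+\|A_X\|$. The bounds hold in $L^\infty$. For the differences of all quantities between two solutions, they hold in $L^2$.

To see this, insert the expression for $U$ into \eqref{rd}. The term $E_+f_2(U_1,U_1)$ vanishes because of its Fourier support. A multiplier with Schwartz kernel acts on $a(X)e^{ijx}$ as multiplication by its symbol at $j$, with error $O(\eps\|a_X\|)$. By (T2), this gives the first equation and the bound on $F$. Next,
\[
G=\eps^{-2}(f-f_0U+g)+(\cL-\partial_t)U_2 .
\]
Its terms of order one cancel by the choice of $r_0$ and $r_2$. The remaining terms obey \eqref{FG} by the first equation and Bernstein's inequality $\eps\|A_{XX}\|\le C\|A_X\|$. The nonlinear terms are multilinear, up to a smooth Taylor remainder, so differences are estimated in the same way.

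\emph{Step 2: global approximation.} We follow the pseudo-orbit argument of \cite{S3}. On $L^\infty$ and on $L^2$,
\[
\|\partial_X^je^{T\cM}\|\le CT^{-j/2}\quad(j=0,1),\qquad\|(e^{T\cM}-e^{T\partial_X^2})a\|\le C\eps\|a_X\| .
\]
The first bound follows by rescaling the symbol. The second follows from Duhamel's formula, since $\cM-\partial_X^2$ is $\eps\partial_X^3$ times a bounded multiplier.

Initially $\|A\|_{C^1}+\|Y\|_\infty\le CK$. Suppose this quantity is at most $K'$ up to some time, and let $C'$ denote constants depending on $K'$. By \eqref{FG}, $\|Y\|_\infty\le Ce^{-ct}+C'\eps$. By Duhamel's formula and Gronwall's inequality, on any $T$-interval of length two, $A$ stays within $C'\eps$ of the solution of the unforced equation \eqref{gl} with the same starting value $a$. By the maximum principle, that solution is bounded by $\max(1,\|a\|_\infty)$, and by $3/2$ after unit time. For small $\eps$, induction bounds $\|A\|_\infty$ independently of $K'$, and smoothing then does the same for $\|A_X\|_\infty$. So for large $K'$ the bound persists for all time.

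Start such an exact solution at each integer $T$, and patch these solutions by a partition of unity in $T$, using each only after a time $1/4$. We obtain $\tilde A=A+O(\eps)$ for $T\ge1$. It has bounded derivatives and solves \eqref{gl} with a force that is $O(\eps)$ in $C^1$. Lemmas \ref{count} and \ref{compact} apply to $\tilde A$ in the variables $(X,T)$, with $\sigma_+=\eps$ and any fixed $c_0$.

\emph{Step 3: escape.} Let $\tau=K_1|\log\eps|$. We show that, for suitable $c_0$ independent of $K_1$ and for small $\eps$, the conclusion of Proposition \ref{escape} holds for $\tilde A$.

Fix $\varphi$, $\lambda$ and a cell $(j,l)$, and write $\varphi_j=\varphi(\cdot-j)$ in this step. By (H1), there is $i$ with $b:=\iint e^{-ix}\ell\cdot e_i\,dx\,dt\ne0$. Let $\nu>0$ be small and $t_0=\lfloor(l-\nu)/\eps^2\rfloor$, and put
\[
h=\sum_{j'\in\ZM}2\Re\big(b^{-1}\varphi_j(\eps j')e^{ij'}\big)\,e_i(x-j',t-t_0).
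\]
This sum has $O(1/\eps)$ terms, with bounded coefficients. By Poisson summation, $e^{-ix}E_+h=b_1(t)\varphi_j+O(\eps)$ in $H^1$, where $b_1$ is bounded, is supported in $[t_0,t_0+1]$, and has integral one.

Suppose that $g$ and $g+s\sigma h$, with $0<|s|\le1$, both belong to the event. Let $(w,z)$ be the difference of the two pairs $(A,Y)$, multiplied by $\eps/(s\sigma)$. With $V$ given by \eqref{V} for the two amplitudes, \eqref{amp}--\eqref{FG} yield
\begin{equation}\label{wz}
\begin{aligned}
&w_T=\cM w-Vw+\eps^{-2}e^{-ix}E_+h+\tilde F,\qquad\|\tilde F\|\le C(\eps\|w\|_1+\|z\|),\\
&\|z(t)\|\le C\eps^{-1}e^{-c(t-t_0)}+C\eps\int_{t_0}^te^{-c(t-t')}\|w\|_1\,dt' .
\end{aligned}
\end{equation}
Duhamel's formula gives $\|w\|_1\le C$ up to $T=l$, and
\[
\|w(l)-\varphi_j\|_1\le C(\nu^{1/2}+\eps\nu^{-1/2}).
\]
At $T=l$ the two amplitudes differ by $O(\eps^3)$. So for small $\nu$, and then small $\eps$, the initial conditions of Lemma \ref{growth} hold with $H=-\cM+V(l)$.

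It remains to replace \eqref{weight}. Use the weight $\rho=\exp\min(|X-j|,c_0\tau)$. In the variable $x$ it satisfies
\[
|\rho(x)/\rho(y)-1|\le2\eps(1+|x-y|)^{c_0K_1+1}.
\]
Conjugation by $\rho$ therefore changes each of the convolution operators in Step 1 by $O(\eps)$, and changes the stable semigroup by $O(\eps e^{-ct})$. Hence, once $\eps$ is small, \eqref{wz} also holds in the norm $\|\rho\,\cdot\,\|$, and
\[
\langle\rho^2w,\cM w\rangle\le-c\|\rho w_X\|^2+C\|\rho w\|^2,
\]
with constants independent of $c_0$ and $K_1$. In the weighted energy estimate, the term containing $h$ and the first term in the bound on $z$ have bounded integrals in $T$. The terms of order $\eps\|w\|_1$ are absorbed, using Young's inequality for the convolution in time. Thus $\|\rho w(T)\|\le Ce^{C_0(T-l)}$ for $T\ge l$, with $C_0$ independent of $c_0$ and $K_1$.

Choose $c_0=C_0+1$. On $[l,l+\tau]$ we then have $\|w\|_{L^2(|X-j|>c_0\tau)}\le Ce^{-\tau}$. Inside the ball, quietness gives $|V(T)-V(l)|\le C/\tau$. Also $\|\tilde F(T)\|\le C\eps(1+\sup_{[l,T]}\|w\|_1)$. Lemma \ref{growth} now gives $|s|\le C\eps\sigma^{-1}e^{-\lambda\tau/9}$, and Lemma \ref{thin} bounds the probability by $C\sigma^{-1}e^{-\lambda\tau/9}$.

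\emph{Step 4: conclusion.} For suitable $\eta'>0$ and small $\eps$, every point of a cell that is not $\eta'$-bad for $\tilde A$ is $\eta$-patterned. This follows from Proposition \ref{classgl} and $U=2\eps\Re(\tilde Ae^{ix})r+O(\eps^2)$. Take $n_0$ from Lemma \ref{compact} for $\eta'$, and choose $K_1=9n_0(p+1)$. The probability in Step 3, with $\lambda=1/n_0$, is then $O(\eps)$. If $T_0\ge\tau^2$, the proof of Theorem \ref{general} bounds the expected fraction of $\eta'$-bad cells by $C\tau^5(T_0^{-1}+\eps^2)+C\eps$, as required. If $T_0<\tau^2$, the asserted bound exceeds one.
\end{proof}

\end{document}
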